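\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\ASN{\operatorname{AsN}}
\newcommand\cA{\mathcal A}
\newcommand\cZ{\mathcal Z}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\hZ{\widehat Z}
\newcommand\ii{\mathrm i}
\newcommand\norm[1]{\|#1\|}
\newcommand\opn[1]{\|#1\|_{\mathrm{op}}}
\newcommand\ip[1]{\langle#1\rangle}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}

\title{Sharp Thresholds for Hidden Word Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
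\keywords{Hidden pattern matching, subsequences, $U$-statistics, quadratic
forms, stochastic heat equation}

\begin{document}

\begin{abstract}
Let $Z$ count the occurrences of a pattern of length $m$ as a subsequence of a
random text of length $n$. Janson and Szpankowski proved that $Z$ is
asymptotically normal for all patterns if $m=o(n^{1/3})$, and conjectured that
it is asymptotically normal or log-normal whenever $m=o(n)$. We find the exact
range: asymptotic normality holds for all patterns if and only if
$m=o(n^{1/3}\ln^{2/3}n)$. We also disprove the conjecture. For every length
between this threshold and $n^{2/3}$, some patterns have an exponential limit
law. For a random pattern we extend the central limit theorem from
$m=o(n^{2/5})$ to the optimal range $m=o(n^{2/3})$. When $m$ is of order
$n^{2/3}$, the limit for a random pattern is given by the stochastic heat
equation and is not log-normal.
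\end{abstract}

\maketitle

\section{Introduction and Motivation}

An occurrence of a word $w=w_1\cdots w_m$ as a \emph{hidden pattern} in a text
$\xi_1\cdots\xi_n$ is a choice of positions $i_1<\dots<i_m$ with
$\xi_{i_j}=w_j$ for all $j$. We study the number $Z$ of occurrences in a text
with independent, identically distributed letters, and ask how long the pattern
may be before the central limit theorem fails. Long patterns arise naturally
for the deletion channel, where the likelihood of the output $w$ is
proportional to $Z$; see \cite{JS,JP}.

For a fixed pattern, asymptotic normality was proved by Flajolet, Szpankowski
and Vall\'ee \cite{FSV}. Further results for fixed lengths are in
\cite{ELT,J}. Janson and Szpankowski \cite{JS} let $m$ grow. They obtained
asymptotic normality for all patterns when $m=o(n^{1/3})$, for random patterns
when $m=o(n^{2/5})$, and for patterns with atypical letter frequencies when
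$m=o(n^{1/2})$. For $w=a\cdots a$ they found a transition to log-normality at
$n^{1/2}$, and they conjectured that every pattern with $m=o(n)$ gives normal
or log-normal behaviour. We know of no later improvement of these ranges.
Jeong and Pernice \cite{JP} recently treated $Z$ as a polymer partition
function, and studied its exponential growth rate for random patterns with $m$
proportional to $n$.

One might expect the threshold for general patterns to be $n^{1/2}$. We show in
Theorems \ref{Tpos} and \ref{Tneg} that it is exactly $n^{1/3}\ln^{2/3}n$, for
every memoryless source, and that the conjectured dichotomy fails as soon as
this threshold is reached. The variance formula of \cite{JS} has its own
threshold, $n^{1/3}\ln^{1/3}n$. For random patterns, Theorem \ref{Trand}
confirms the prediction in \cite{JS} of normality for $m=o(n^{2/3})$, and
refutes the prediction of log-normality beyond that range.

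We start from the Hoeffding decomposition \cite{H} of $Z$ and two estimates for
it from \cite{JS}, but keep the quadratic term as well as the linear one. The
main step shows that a small linear term forces all eigenvalues of the
quadratic term to be small. It uses a local form of the classical stability of
bounded solutions of the backward heat equation, cf.\ \cite{John}. The extremal
patterns are obtained by rounding a localized oscillation to letters, either at
random or by sigma--delta quantization, cf.\ \cite{DD}. For random patterns we
follow the chaos expansion method of Alberts, Khanin and Quastel \cite{AKQ}
(see also \cite{CSZ}), adapted to weights that are not independent.

\section{Main Results}

\subsection{Problem formulation and notation}

The alphabet $\cA$ is finite, with $d:=|\cA|-1\ge1$. The letters $\xi_i$ are
independent, and $\P(\xi_i=a)=p_a>0$ for $a\in\cA$. The pattern $w$ and its
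length $m\le n$ depend on $n$, and limits are taken as $n\to\infty$. With
$p_w:=\prod_jp_{w_j}$ we have $\E Z=\binom nmp_w$. Put
\begin{equation}
\hZ:=\frac Z{\E Z},\qquad \eps:=\frac mn,\qquad
\lambda:=\frac{m^{3/2}}n,\qquad \kappa:=\frac{m^2}n .
\end{equation}
Positive constants $c,C$ may depend on $(p_a)$ and may change from line to
line. We write $a_n\ll b_n$ for $a_n=o(b_n)$, and $g_t$ for the density of
$N(0,t)$.

The notation $Y_n\sim\ASN(a_n,b_n)$ means $(Y_n-a_n)/\sqrt{b_n}\dto N(0,1)$.
We call $Y_n$ \emph{asymptotically normal} if this holds for some $a_n$ and
$b_n$, and \emph{asymptotically log-normal} if $\ln Y_n$ is asymptotically
normal. Let
\begin{equation}
\sigma_1^2:=\sum_{i=1}^n\sum_{a\in\cA}\frac1{p_a}
\Bigl(\sum_{j:\,w_j=a}\binom{i-1}{j-1}\binom{n-i}{m-j}\Bigr)^2
-n\binom{n-1}{m-1}^2
\end{equation}
and $s_1:=\sigma_1/\binom nm$. The main theorem of \cite{JS} states that
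\begin{equation}\label{JS}
\hZ\sim\ASN(1,s_1^2)
\end{equation}
if $m=o(n^{1/3})$. Conjecture 5.3 there asserts that \eqref{JS} holds whenever
$s_1\to0$, and that $\ln Z\sim\ASN(a_n,s_1^2)$ for some $a_n$ whenever
$m=o(n)$.

\subsection{General results}

\begin{theorem}\label{Tpos}
The following hold for every sequence of patterns.
\begin{enumerate}
\item If $m=o(n^{1/3}\ln^{2/3}n)$, then $Z\sim\ASN(\E Z,\Var Z)$.
\item If $m=o(n^{1/3}\ln^{1/3}n)$, then moreover $\Var\hZ\sim s_1^2$, so
\eqref{JS} holds.
\end{enumerate}
\end{theorem}

Both ranges are optimal.

\begin{theorem}\label{Tneg}
Let the source and the lengths $m=m_n\le n$ be given.
\begin{enumerate}
\item If $n^{1/3}\ln^{2/3}n\ll m\ll n^{2/3}$, then there are patterns with
$s_1^2\le\Var\hZ\to0$ and
\[
\frac{Z-\E Z}{\sqrt{\Var Z}}\dto\mathcal E-1,
\]
where $\mathcal E$ is exponentially distributed with mean $1$.
\item If $m$ is not $o(n^{1/3}\ln^{2/3}n)$, then there are patterns for which
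$Z$ is not asymptotically normal. If also $m=O(n^{2/3})$, they can be chosen so
that $Z$ is not asymptotically log-normal either.
\item If $m$ is not $o(n^{1/3}\ln^{1/3}n)$, then there are patterns for which
\eqref{JS} fails.
\end{enumerate}
\end{theorem}

Thus both parts of the conjecture are false, and no other choice of centring or
variance repairs them.

\subsection{Random patterns}

Let $\mathcal B$ be Gaussian white noise on $[0,1]\times\R$. Let $D_\ell$ be
the set of $(t_k,x_k)_{k=1}^\ell$ with $0<t_1<\dots<t_\ell<1$ and $x_k\in\R$.
With $t_0=x_0=x_{\ell+1}=0$ and $t_{\ell+1}=1$, define
\begin{gather}
\psi_\ell:=\frac1{g_1(0)}\prod_{k=1}^{\ell+1}g_{t_k-t_{k-1}}(x_k-x_{k-1}),
\qquad I_\ell:=\int_{D_\ell}\psi_\ell\,d\mathcal B^{\otimes\ell},\\
\cZ_T:=1+\sum_{\ell\ge1}T^{\ell/4}I_\ell,\qquad T>0.\label{ZT}
\end{gather}
By Brownian scaling, $g_T(0)\cZ_T$ has the law of the value at $(T,0)$ of the
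solution of the stochastic heat equation
$\partial_tf=\frac12\partial_x^2f+f\dot{\mathcal B}$ with
$f(0,\cdot)=\delta_0$. It is almost surely positive; see \cite{AKQ,ACQ}.

Let $W$ be a word of length $m$ drawn from the same source as the text, and
independent of it. We take $w=W$ and condition on $W$, so that
$\hZ=Z/\E(Z\mid W)$. Convergence \emph{given $W$} means that the conditional
law converges weakly, in probability.

\begin{theorem}\label{Trand}
Let $w=W$, where $m\to\infty$ and $m=o(n)$.
\begin{enumerate}
\item We have $(Z-\E(Z\mid W))/\sqrt{\Var(Z\mid W)}\dto N(0,1)$ given $W$ if
and only if $m=o(n^{2/3})$. In that case
$\Var(\hZ\mid W)/\lambda\pto d\sqrt\pi/2$.
\item If $d^2m^3/n^2\to T\in(0,\infty)$, then $\hZ\dto\cZ_T$ given $W$. The law
of $\cZ_T$ is neither normal nor log-normal.
\end{enumerate}
\end{theorem}

Theorem \ref{Tpos} is proved in Section \ref{Sgen}. The other two theorems rest
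on particular patterns and are proved in Section \ref{Sspec}.

\section{Analysis and Proofs}\label{Sgen}

\subsection{Preliminaries and the decomposition}

Let $H$ be the space of functions $f:\cA\to\R$ with $\E f(\xi_1)=0$, with inner
product $\ip{f,f'}=\E f(\xi_1)f'(\xi_1)$. We use $\norm\cdot$ for the Hilbert
norm on $H$, its direct sums and its tensor powers. The functions
$\varphi_a:=p_a^{-1}\mathbf 1_{\{a\}}-1$ belong to $H$, and
$\ip{f,\varphi_a}=f(a)$ for $f\in H$. Put
\[
u_j:=\varphi_{w_j},\qquad X_i:=\varphi_{\xi_i}.
\]
The vectors $X_i$ are independent and bounded, with mean zero and identity
covariance.

Let $\alpha=\{\alpha_1<\dots<\alpha_m\}$ be a uniformly random $m$-subset of
$[n]$. For increasing sequences $\beta$ in $[n]$ and $\gamma$ in $[m]$ of the
same length, let
$P(\beta,\gamma):=\P(\alpha_{\gamma_k}=\beta_k\text{ for all }k)$. Expanding
$\hZ=\E_\alpha\prod_j(1+\ip{u_j,X_{\alpha_j}})$ gives the decomposition of
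\cite{JS}:
\begin{equation}\label{dec}
\hZ=1+\sum_{\ell=1}^mU_\ell,\qquad
U_\ell:=\sum_{|\beta|=|\gamma|=\ell}P(\beta,\gamma)
\prod_{k=1}^\ell\ip{u_{\gamma_k},X_{\beta_k}}.
\end{equation}
Terms with different $\beta$ are orthogonal. Let $s_\ell^2:=\E U_\ell^2$, which
agrees with the earlier definition of $s_1$, and let $s^2:=s_1^2+s_2^2$. In our
normalization, \cite[Lemmas 3.2 and 3.6]{JS} give, for every pattern,
\begin{equation}\label{known}
s_\ell^2\le(C\kappa)^\ell/\ell!,\qquad s_1^2\ge c\eps .
\end{equation}

With $X=(X_i)\in H^n$ we can write $U_1=\ip{b,X}$ and $U_2=\frac12\ip{X,MX}$.
Here $M$ is symmetric with zero diagonal blocks, and
\begin{equation}\label{bM}
b_i=\sum_jP(i,j)u_j,\qquad
M_{ii'}=\sum_{j<j'}P\bigl((i,i'),(j,j')\bigr)\,u_j\otimes u_{j'}\quad(i<i').
\end{equation}
We identify $M$ with the operator on $L^2([0,1];H)$ with kernel
$nM_{\lceil nx\rceil,\lceil ny\rceil}$, which has the same nonzero eigenvalues.
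For kernels, $\norm\cdot_2$ is the $L^2$ (Hilbert--Schmidt) norm and
$\opn\cdot$ is the operator norm. Thus $s_1=\norm b$ and
$s_2^2=\frac12\norm M_2^2$.

\subsection{The first two terms}

The next lemma is an instance of the invariance principle for multilinear
polynomials, see \cite{MOO}. We include the short proof.

\begin{lemma}\label{LG}
Let $m=o(n^{2/3})$ and $Y:=(U_1+U_2)/s$.
\begin{enumerate}
\item Every subsequential limit law of $Y$ has variance $1$.
\item If $\opn M=o(s)$, then $Y\dto N(0,1)$. If $\opn M\ge cs$, then no
subsequential limit law is normal.
\item If $s_1+\norm{M-\mu\Pi}_2=o(\mu)$ for some numbers $\mu=\mu_n>0$ and
orthogonal projections $\Pi=\Pi_n$ of rank two, then $s\sim\mu$ and
$Y\dto\mathcal E-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iota_i:=\norm{b_i}^2+\sum_{i'}\norm{M_{ii'}}^2$. Then
$\sum_i\iota_i\le2s^2$ and $\iota_i\le C(\eps^2+n\eps^4)$. By \eqref{known},
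$\max_i\iota_i/s^2\le C(\eps+\lambda^2)\to0$.

Replace the $X_i$ one at a time by independent standard Gaussian vectors in
$H$. At step $i$ the polynomial $U_1+U_2$ is affine in the $i$th vector. The
coefficient of that vector is $b_i$ plus a sum of independent centred vectors,
and its fourth moment is at most $C\iota_i^2$. Let $f$ be a smooth test
function with bounded derivatives. Since the first two moments match, Taylor's
formula shows that the total change in $\E f(Y)$ is
$O(\sum_i\iota_i^{3/2}/s^3)=o(1)$. We may therefore assume that $X$ is
Gaussian.

Diagonalizing $M$, we find that the cumulant of $Y$ of order $r\ge2$ is
\[
s^{-r}\Bigl(\frac{(r-1)!}2\operatorname{tr}M^r+\frac{r!}2\ip{b,M^{r-2}b}\Bigr)
=O_r\bigl((\opn M/s)^{r-2}\bigr).
\]
Since $\opn M\le\sqrt2s$, every moment of $Y$ is bounded, and the moments pass
to subsequential limits. This proves (i) and the first part of (ii). The fourth
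cumulant is at least $3(\opn M/s)^4$, which gives the second part. In (iii) we
have $s\sim\mu$, and the $r$th cumulant tends to $(r-1)!$. These are the
cumulants of $\mathcal E-1$, whose law is determined by its moments.
\end{proof}

We next replace $b$ and $M$ by objects that do not involve $n$. For
$0\le x\le y\le1$, let $(J-1,\,J'-J-1,\,m-J')$ be multinomial with $m-2$ trials
and probabilities $(x,\,y-x,\,1-y)$. Define
\begin{equation}\label{FK}
F_u(x):=\E u_{1+\Bin(m-1,x)},\qquad K_u(x,y):=\E[u_J\otimes u_{J'}],
\end{equation}
and let $K_u(y,x)$ be the transpose of $K_u(x,y)$. Both \eqref{bM} and
\eqref{FK} make sense for any sequence $u=(u_j)$ in $H$, and we write $b_u$ and
$M_u$ when the sequence needs to be shown.

\begin{lemma}\label{Lmult}
If $m\ge2$ and $\max_j\norm{u_j}\le C$, then
\[
\norm{b_u}=\sqrt\kappa\,\bigl(\norm{F_u}_2+O(\eps)\bigr),\qquad
\norm{M_u-\kappa K_u}_2=O\bigl(\kappa(\eps+1/m)\bigr).
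\]
\end{lemma}

\begin{proof}
Draw $k$ balls from an urn with $N$ balls of at most three colours. By Diaconis
and Freedman \cite{DF}, the laws of the colour sequence with and without
replacement differ by $O(k/N)$ in total variation. Changing the colour
probabilities by $O(1/N)$ also costs $O(k/N)$.

Let $i=\lceil nx\rceil$ and $i'=\lceil ny\rceil$. Condition on $i\in\alpha$, or
on $i,i'\in\alpha$, and colour the other positions by their place relative to
these points. We get $b_i=\eps(F_u(x)+O(\eps))$ and, if $i\ne i'$,
\[
nM_{ii'}=\frac{m(m-1)}{n-1}\bigl(K_u(x,y)+O(\eps)\bigr).
\]
The set where $i=i'$ has area $1/n$, and $n^{-1/2}\le\eps+1/m$. The lemma
follows.
\end{proof}

\subsection{The linear term controls the quadratic term}

Roughly speaking, $F_u$ is $u$ smoothed on the scale $\sqrt m$, while
$K_u(x,y)$ involves smoothing on the shorter scale $\sqrt{m|y-x|}$. The
following lemma passes from the longer scale to the shorter one. We fix, for
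the rest of the paper, a smooth even function $\chi:\R\to[0,1]$ that equals $1$
on $[-1,1]$ and vanishes outside $[-2,2]$.

\begin{lemma}\label{Lheat}
Let $f:\R\to H$ be measurable with $\norm{f(z)}\le C$, and let $0<\eta<1$ and
$0<\tau\le1$. Then, for $|z|\le1/(2\eta)$,
\[
\norm{g_\tau*f(z)}\le C\eta^{\tau/24}
+C\eta^{-1/2}\norm{g_1*f}_{L^2[-1/\eta,1/\eta]}.
\]
\end{lemma}

\begin{proof}
Let $R^2:=\frac16\ln(1/\eta)$. We may assume that $\tau R^2\ge1$, since
otherwise $\eta^{\tau/24}\ge e^{-1/4}$. Write $g_\tau=k*g_1+r$, where $k$ and
$r$ have Fourier transforms
\[
\hat k(\omega)=e^{(1-\tau)\omega^2/2}\chi(\omega/R),\qquad
\hat r(\omega)=e^{-\tau\omega^2/2}\bigl(1-\chi(\omega/R)\bigr).
\]
Dilating $\hat r$ does not change $\norm r_1$. Hence the Cauchy--Schwarz
inequality and Plancherel's theorem give, in terms of Sobolev norms,
\begin{align*}
\norm r_1&\le C\norm{\hat r(R\,\cdot)}_{W^{1,2}}\le Ce^{-\tau R^2/4}
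=C\eta^{\tau/24},\\
\norm{(1+z^2)k}_2&\le C\norm{\hat k}_{W^{2,2}}\le Ce^{3R^2}=C\eta^{-1/2}.
\end{align*}
The second bound implies $\int_{|z|>1/(2\eta)}|k|\le C\eta$. So $r$ and this
tail of $k$ together contribute at most $C\eta^{\tau/24}$ to $g_\tau*f$. Apply
the Cauchy--Schwarz inequality to the remaining part of $k*(g_1*f)$.
\end{proof}

\begin{lemma}\label{Lkey}
Suppose that $m^{-1/2}\le\delta\le\frac12$ and that the pattern satisfies
$\norm{F_u}_2\le\delta$. Then
\[
\opn{K_u}\le\frac C{\ln(1/\delta)},\qquad
\norm{K_u}_2^2\le\frac C{\ln(1/\delta)}.
\]
\end{lemma}

\begin{proof}
Put $\eta:=\delta^{1/4}$, so that $m^{-1/2}\le\eta^4$. We show that
\begin{equation}\label{decay}
\norm{K_u(x,y)}\le C\eta^{|y-x|/24}+\Psi(x,y),\qquad\text{where }
\norm\Psi_2\le C\eta^{1/2}.
\end{equation}
The two bounds then follow by Schur's test and by integration, respectively.
Since $K_u$ is bounded, a set of area $O(\eta)$ can be absorbed in $\Psi$. By
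symmetry we may thus assume that $x$, $y-x$ and $1-y$ are all at least $\eta$.

Let $u(t):=u_{\lceil t\rceil}$ on $(0,m]$ and $u(t):=0$ elsewhere. A binomial
law with variance $V$ is within $CV^{-1/2}$ in total variation of the
discretized normal law with the same parameters \cite[Chapter 7]{CGS}. Combine
this with the elementary bound on the distance between two normal laws. If $N$
is an integer translate of a binomial variable, $\mu\in\R$ and $V>0$, we obtain
\begin{equation}\label{llt}
\norm{\E u(N)-g_V*u(\mu)}
\le C\Bigl(\frac{1+|\E N-\mu|}{\sqrt V}+\frac{|\Var N-V|}V\Bigr).
\end{equation}
Let $\sigma^2:=my(1-y)\ge\eta m/2$ and $f(z):=u(my+\sigma z)$.

First we bound $g_1*f$. For $|z|\le1/\eta$ the point $y_z:=y+\sigma z/m$ lies
in $[0,1]$. The variable $1+\Bin(m-1,y_z)$ has mean $my+\sigma z+O(1)$ and
variance $\sigma^2+O(\sigma/\eta)$. By \eqref{llt},
$\norm{g_1*f(z)-F_u(y_z)}\le C/(\eta\sigma)\le C\eta^{5/2}$. Consequently
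\begin{equation}\label{g1}
\norm{g_1*f}_{L^2[-1/\eta,1/\eta]}\le C\Phi(y)+C\eta^2,
\end{equation}
where, with $F_u$ extended by zero,
\[
\Phi(y)^2:=\sqrt{m/\eta}\int_{|t-y|\le1/(\eta\sqrt m)}\norm{F_u(t)}^2\,dt .
\]
By Fubini's theorem, $\norm\Phi_2^2\le2\eta^{-3/2}\delta^2\le2\eta^2$.

Next we condition on $J$. Then $J'-J-1\sim\Bin(m-1-J,\rho)$, where
$\rho:=(y-x)/(1-x)$. Put
\[
\zeta:=\frac{(1-\rho)(J-mx)}\sigma,\qquad
\tau:=\frac{y-x}{y(1-x)}\in[y-x,1].
\]
The conditional mean of $J'$ is $my+\sigma\zeta+O(1)$, and its conditional
variance is $\tau\sigma^2+O(1+|J-mx|)$. Moreover $\tau\sigma^2\ge\eta^2m$ and
$\E(J-mx)^2\le Cm$. Hence \eqref{llt} and Chebyshev's inequality give
\[
\E\norm{\E(u_{J'}\mid J)-g_\tau*f(\zeta)}\le C\eta^2,\qquad
\P\bigl(|\zeta|>1/(2\eta)\bigr)\le C\eta .
\]
Together with Lemma \ref{Lheat} and \eqref{g1}, this yields
\[
\norm{K_u(x,y)}\le C\E\norm{\E(u_{J'}\mid J)}
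\le C\bigl(\eta^{(y-x)/24}+\eta^{-1/2}\Phi(y)+\eta\bigr),
\]
which proves \eqref{decay}.
\end{proof}

\subsection{Proof of Theorem \ref{Tpos}}

We first prove a criterion for individual patterns. It improves
\cite[Theorem 3.8]{JS}, whose hypothesis is $\kappa=o(s_1)$.

\begin{theorem}\label{Tcrit}
Let $m=o(n^{1/2})$ and $\Lambda:=\ln(1/\kappa)$. If $\kappa/\Lambda=o(s_1)$,
then $Z\sim\ASN(\E Z,\Var Z)$. If $\kappa/\sqrt\Lambda=o(s_1)$, then also
$\Var\hZ\sim s_1^2$.
\end{theorem}

\begin{proof}
By \eqref{known}, $\sum_{\ell\ge3}s_\ell^2\le C\kappa^3=o(s_1^2)$. In view of
Lemma \ref{LG}(ii), it suffices to show that
\begin{equation}\label{Mb}
\opn M\le C\kappa/\Lambda+C\kappa^{1/4}s_1,\qquad
\norm M_2\le C\kappa/\sqrt\Lambda+C\kappa^{1/4}s_1 .
\end{equation}
If $s_1\ge\kappa^{3/4}$, this follows from $\norm M_2\le C\kappa$. Otherwise
$c\kappa/m\le s_1^2<\kappa^{3/2}$ by \eqref{known}, so
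$m^{-1/2}\le C\kappa^{1/4}$. Since $\eps\le\kappa$, Lemma \ref{Lmult} gives
$\norm{F_u}_2\le C\kappa^{1/4}$ and $\norm{M-\kappa K_u}_2\le C\kappa^{3/2}$.
Now \eqref{Mb} follows from Lemma \ref{Lkey} with $\delta=C\kappa^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tpos}]
In both ranges $\Lambda\ge c\ln n$, and $\kappa^2/s_1^2\le Cm^3/n$ by
\eqref{known}. Apply Theorem \ref{Tcrit}.
\end{proof}

\section{Some Special Cases}\label{Sspec}

\subsection{A random $w$}

We begin with a moment bound. The letters of the pattern are allowed to have
different laws, since this is needed in Section \ref{Sosc}.

Let $v_1,\dots,v_m\in H$ satisfy $\norm{v_j}_\infty\le1$, and suppose that at
most $m_0$ of them are nonzero. Let $W_1,\dots,W_m$ be independent of each
other and of the text, with
\begin{equation}\label{round}
\P(W_j=a)=p_a\bigl(1+v_j(a)\bigr).
\end{equation}
Then $u_j=\varphi_{W_j}$ has mean $v_j$. For $S\subseteq[\ell]$, define
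$U_{\ell,S}$ as $U_\ell$ in \eqref{dec}, but with $u_{\gamma_k}$ replaced by
$u_{\gamma_k}-v_{\gamma_k}$ for $k\in S$ and by $v_{\gamma_k}$ for $k\notin S$.
Thus $U_\ell=\sum_SU_{\ell,S}$. For uniform binary words, the sum
$\sum P(\beta,\gamma)^2$ that arises below also appears in \cite{JP}, where it
is studied for $m$ proportional to $n$.

\begin{lemma}\label{Lann}
Let $m\le n/2$, $\ell\ge1$ and $\nu=|S|$. Averaging over both the text and the
pattern,
\[
\E U_{\ell,S}^2\le
\frac{C^\ell\lambda^\nu(\eps m_0)^{\ell-\nu}}{\Gamma((\nu+1)/2)} .
\]
\end{lemma}

\begin{proof}
Write $\beta_S$ and $\gamma_S$ for the subsequences indexed by $S$. Let
$P^*(\beta,\gamma_S)$ be the sum of $P(\beta,\gamma)$ over the $\gamma_k$ with
$k\notin S$, subject to $v_{\gamma_k}\ne0$. Terms of $U_{\ell,S}$ with
different $(\beta,\gamma_S)$ are orthogonal, because their product contains an
independent centred vector exactly once. Hence
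\begin{equation}\label{a1}
\E U_{\ell,S}^2\le C^\ell\sum_{\beta,\gamma_S}P^*(\beta,\gamma_S)^2 .
\end{equation}

View $\alpha$ as a Bernoulli$(\eps)$ subset of $[n]$ conditioned to have size
$m$, and put $B(N,k):=\P(\Bin(N,\eps)=k)$. We have
$B(N,k)\le C(\eps(N+1))^{-1/2}$ and $B(n,m)\ge cm^{-1/2}$. Let
$n\Delta_1,\dots,n\Delta_{\nu+1}$ be the successive differences in the sequence
$0,\beta_S,n+1$. If the $k$th gap contains $\ell_k$ further points of $\beta$,
then it has $N_k=n\Delta_k-1-\ell_k$ free positions, and
$N_k+1\ge2^{-\ell_k}n\Delta_k$. The event counted by $P^*$ requires
$\beta\subseteq\alpha$ and prescribes the number of free positions selected in
each gap. Therefore
\begin{equation}\label{a2}
P^*(\beta,\gamma_S)\le C^\ell\eps^\ell m^{-\nu/2}
\prod_{k=1}^{\nu+1}\Delta_k^{-1/2}.
\end{equation}

For fixed $\beta_S$, the sum of $P^*$ over all the other variables is at most
$m_0^{\ell-\nu}\P(\beta_S\subseteq\alpha)\le m_0^{\ell-\nu}\eps^\nu$. Finally,
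$N^{-1/2}\le C[z^{N-1}](1-z)^{-1/2}$ for $N\ge1$, and so
\[
\sum_{\beta_S}\prod_{k}\Delta_k^{-1/2}
\le(C\sqrt n)^{\nu+1}[z^{n-\nu}](1-z)^{-(\nu+1)/2}
\le\frac{C^{\nu+1}n^\nu}{\Gamma((\nu+1)/2)} .
\]
Use \eqref{a2} for one factor $P^*$ in \eqref{a1}, and sum the other. The lemma
follows, since $\eps^2n/\sqrt m=\lambda$.
\end{proof}

\begin{lemma}\label{Lchaos}
Under the assumptions of Theorem \ref{Trand},
$(d\lambda)^{-\ell/2}U_\ell\dto I_\ell$ given $W$, jointly for any finite set
of $\ell$. Moreover $s_1^2(W)/\lambda\pto d\sqrt\pi/2$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\ell$ and on the rectangles below. Put
\[
z_{ij}:=\Bigl(\frac in,\frac{j-\eps i}{\sqrt m}\Bigr),\quad
\omega_{ij}:=\frac{\ip{u_j,X_i}}{(dn\sqrt m)^{1/2}},\quad
\psi^{(n)}(\beta,\gamma):=\Bigl(\frac{\sqrt m}\eps\Bigr)^\ell P(\beta,\gamma).
\]
Then
\begin{equation}\label{chaos}
(d\lambda)^{-\ell/2}U_\ell
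=\sum_{\beta,\gamma}\psi^{(n)}(\beta,\gamma)\prod_k\omega_{\beta_k\gamma_k}.
\end{equation}
Under the joint law of text and pattern, the products in \eqref{chaos} are
orthogonal and have second moment $(n\sqrt m)^{-\ell}$. This is also the volume
of a cell of the lattice formed by the points
$z_{\beta\gamma}:=(z_{\beta_k\gamma_k})_k$.

\emph{Step 1: the kernels.}
With $\beta_0=\gamma_0=0$, $\beta_{\ell+1}=n+1$ and $\gamma_{\ell+1}=m+1$,
\[
\psi^{(n)}(\beta,\gamma)=\frac{m^{\ell/2}}{B(n,m)}
\prod_{k=1}^{\ell+1}B(\beta_k-\beta_{k-1}-1,\gamma_k-\gamma_{k-1}-1).
\]
By the local limit theorem for the binomial law,
$\psi^{(n)}(\beta,\gamma)-\psi_\ell(z_{\beta\gamma})\to0$ uniformly for
$z_{\beta\gamma}$ in a compact subset of $D_\ell$.

We check that $(n\sqrt m)^{-\ell}\sum(\psi^{(n)})^2$ is small outside a large
compact set. We have $m^{-\ell/2}\sum_\gamma\psi^{(n)}\le1$, and
$\psi^{(n)}\le C\prod_k\Delta_k^{-1/2}$ by \eqref{a2} with $S=[\ell]$. So the
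terms with $\min_k\Delta_k\le\eta$ contribute at most
\[
C\eta^{1/4}n^{-\ell}\sum_\beta\prod_k\Delta_k^{-3/4}\le C\eta^{1/4}.
\]
(One $\Delta_k$ is at least $1/(\ell+1)$; sum freely over the others.) Given
$\beta\subseteq\alpha$, the rank of $\beta_k$ in $\alpha$ is a shifted
hypergeometric variable with mean $\eps\beta_k+O(1)$ and variance at most $m$.
By Chebyshev's inequality, the remaining terms with some
$|\gamma_k-\eps\beta_k|>R\sqrt m$ contribute $O_\eta(R^{-2})$.

Call $\phi$ \emph{simple} if it is a finite linear combination of indicators of
sets $Q_1\times\dots\times Q_\ell$, where the $Q_k$ are compact rectangles in
$(0,1)\times\R$ with disjoint time intervals in increasing order. Simple
functions are dense in $L^2(D_\ell)$. For simple $\phi$, the estimates above
and Riemann summation give
\begin{equation}\label{L2}
(n\sqrt m)^{-\ell}\sum_{\beta,\gamma}
\bigl(\psi^{(n)}(\beta,\gamma)-\phi(z_{\beta\gamma})\bigr)^2
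\to\norm{\psi_\ell-\phi}_2^2 .
\end{equation}

\emph{Step 2: the noise.}
For a compact rectangle $Q\subset(0,1)\times\R$, let
$\mathcal B_n(Q):=\sum_{z_{ij}\in Q}\omega_{ij}$. Given $W$, this is a sum over
$i$ of independent centred variables of size $O(m^{1/4}n^{-1/2})=o(1)$. The
conditional covariance of $\mathcal B_n(Q)$ and $\mathcal B_n(Q')$ is
\[
\frac1d\sum_{j,j'}a_{jj'}\ip{u_j,u_{j'}},\qquad
a_{jj'}:=\frac{\#\{i:z_{ij}\in Q,\ z_{ij'}\in Q'\}}{n\sqrt m}.
\]
Its mean is $\sum_ja_{jj}$, which tends to the area of $Q\cap Q'$. We have
$a_{jj'}=O(1/m)$, and $a_{jj'}=0$ unless $|j-j'|\le C\sqrt m$. The variables
$\ip{u_j,u_{j'}}$ with $j\le j'$ are bounded and uncorrelated, so the
conditional covariance has variance $O(m^{-1/2})$. By Lindeberg's theorem,
$\mathcal B_n(Q)\dto\mathcal B(Q)$ given $W$, jointly for finitely many
rectangles.

\emph{Step 3: conclusion.}
Let $Q_1,\dots,Q_\ell$ be as in Step 1. For large $n$, the conditions
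$z_{\beta_k\gamma_k}\in Q_k$ force both $\beta$ and $\gamma$ to be increasing,
because $\sqrt m=o(m)$. Hence replacing $\psi^{(n)}$ in \eqref{chaos} by a
simple $\phi$ gives a fixed linear combination of products
$\prod_k\mathcal B_n(Q_k)$. By Step 2, this converges given $W$ to
$\int\phi\,d\mathcal B^{\otimes\ell}$, jointly in $\ell$. The mean square error
of the replacement is the left side of \eqref{L2}. Letting
$\phi\to\psi_\ell$ and using Markov's inequality in $W$ proves the first
assertion.

For $\ell=1$, Step 2 also shows that the conditional variance of the
approximation tends in probability to $\norm\phi_2^2$. Thus
\[
\frac{s_1^2(W)}{d\lambda}\pto\norm{\psi_1}_2^2
=\int_0^1\frac{dt}{2\sqrt{\pi t(1-t)}}=\frac{\sqrt\pi}2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Trand}]
Lemma \ref{Lann} with all $v_j=0$ gives
\begin{equation}\label{tail}
\E s_\ell^2(W)\le(C\lambda)^\ell/\Gamma((\ell+1)/2).
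\end{equation}

(i) If $\lambda\to0$, then $\E\sum_{\ell\ge2}s_\ell^2(W)=O(\lambda^2)$. Lemma
\ref{Lchaos} with $\ell=1$ then gives both the normal limit and the variance.
Conversely, since $\hZ\ge0$, a standard normal limit requires
$\Var(\hZ\mid W)\pto0$. Then $s_1^2(W)\pto0$, and $\lambda\to0$ by Lemma
\ref{Lchaos}.

(ii) Now $d\lambda\to T^{1/2}$, and \eqref{tail} is summable uniformly in $n$.
The convergence follows from Lemma \ref{Lchaos} and \eqref{ZT}. The limit is
positive and nondegenerate, so it is not normal. Corwin and Ghosal
\cite[Theorem 1.11]{CG} proved that, for each $T>0$, there is $C_T$ with
$\P(\ln\cZ_T\ge x)\ge\exp(-C_Tx^{3/2})$ for all large $x$. Hence $\ln\cZ_T$ is
not normal either.
\end{proof}

\subsection{An oscillating $w$}\label{Sosc}

The patterns in Theorem \ref{Tneg}(i) have letter frequencies that oscillate in
a short window. Fix $f_0\in H$ with $\norm{f_0}_\infty=\frac12$. For parameters
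$h$ and $A$, put
\begin{equation}\label{packet}
\theta:=\sqrt{A/m},\qquad \chi_h(x):=\chi\Bigl(\frac{x-1/2}h\Bigr),\qquad
v_j:=\chi_h(j/m)\cos(\theta j)f_0 .
\end{equation}
We first study the sequence $v$, and then round it to a word.

\begin{lemma}\label{Lpacket}
There are constants $C_0,c_0>0$ with the following property. Suppose that
$m\ge n^{1/3}$, $h\le\frac18$, $h\sqrt m\to\infty$,
$C_0\ln n\le A\le m^{1/4}$ and $h\sqrt{Am}\ge n^{1/400}$. Then:
\begin{enumerate}
\item $\norm{F_v}_2=O(1/n)$;
\item $\norm{K_v-c_0h\Pi}_2\le CAh^2+o(h)$ for an orthogonal projection $\Pi$
of rank two;
\item if $h=\frac18$ and $A=C_0\ln n$, then $\norm{K_v}_2^2\ge c/\ln n$ for
large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\chi_h$ is supported in $[\frac14,\frac34]$. For
$x\notin[\frac18,\frac78]$, Hoeffding's inequality thus gives
$F_v(x)=O(e^{-cm})$. For the other $x$, the variable $N=1+\Bin(m-1,x)$
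satisfies $|\E e^{\ii\vartheta N}|\le e^{-cm\vartheta^2}$ when
$|\vartheta|\le1$. By Fourier inversion,
\[
\norm{F_v(x)}\le C\int|\hat\chi(\omega)|\,
\bigl|\E e^{\ii(\theta+\omega/(hm))N}\bigr|\,d\omega
\le Ce^{-cA}+C\int_{|\omega|>\theta hm/2}|\hat\chi| .
\]
This is $O(1/n)$ if $C_0$ is large, since $\hat\chi$ decreases rapidly and
$\theta hm\ge n^{1/400}$.

For (ii) and (iii) we show that, with $t=|y-x|$,
\begin{equation}\label{Kv}
K_v(x,y)=\tfrac12\chi_h(x)\chi_h(y)e^{-At(1-t)/2}\cos(\theta mt)\,
f_0\otimes f_0
\end{equation}
up to an error of $L^2$ norm $O(m^{-1/2}+hm^{-1/8})=o(h)$.

Let $x\le y$ and $D(x)^2:=\E(\chi_h(J/m)-\chi_h(x))^2$. Always
$D(x)^2\le C/(h^2m)$. If $|x-\frac12|\ge4h$, then
$D(x)^2\le C/(m(x-\frac12)^2)$ by Chebyshev's inequality. Hence
$\norm D_2^2\le C/(hm)$, and the same holds with $J'$ and $y$. Since
$\norm{\chi_h}_2^2\le Ch$, the Cauchy--Schwarz inequality lets us replace
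$\chi_h(J/m)\chi_h(J'/m)$ by $\chi_h(x)\chi_h(y)$ in the definition of $K_v$,
with $L^2$ error $O(m^{-1/2})$.

It remains to evaluate, for $x,y\in[\frac14,\frac34]$,
\[
2\E[\cos(\theta J)\cos(\theta J')]=\E\cos\theta(J'-J)+\E\cos\theta(J+J').
\]
The variable $J+J'-3$ is a sum of $m-2$ independent variables, each taking the
values $0$ and $2$ with probability at least $\frac14$. So the last term is
$O(e^{-cA})=O(1/n)$. Also $J'-J-1\sim\Bin(m-2,t)$, and therefore
\[
\E e^{\ii\theta(J'-J)}
=\exp\bigl(\ii\theta mt-At(1-t)/2+O(\theta+m\theta^3)\bigr).
\]
As $\theta+m\theta^3=O(m^{-1/8})$, this proves \eqref{Kv}.

(ii) The right side of \eqref{Kv} vanishes unless $t\le4h$. Deleting the
exponential factor therefore changes it by at most $CAh^2$ in $L^2$. What
remains is $\frac12(a_1\otimes a_1+a_2\otimes a_2)$, where
\[
a_1(x)=\chi_h(x)\cos(\theta mx)f_0,\qquad a_2(x)=\chi_h(x)\sin(\theta mx)f_0 .
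\]
Since $\theta mh\to\infty$, the Riemann--Lebesgue lemma shows that the Gram
matrix of $a_1,a_2$ is $2c_0h(I+o(1))$, with
$c_0:=\frac14\norm\chi_2^2\norm{f_0}^2$. Let $\Pi$ be the projection onto their
span.

(iii) Integrate the square of \eqref{Kv} over $x,y\in[\frac38,\frac58]$ with
$t\le1/A$, and use $\theta m/A\to\infty$.
\end{proof}

Near the threshold, random rounding would make $s_1$ too large. We use instead
a second-order sigma--delta scheme in the spirit of \cite{DD}. Its first step
is a simple form of the chairman assignment problem \cite{Tij}.

\begin{lemma}\label{Lsd}
Let $v_1,\dots,v_m\in H$ with $\norm{v_j}_\infty\le\frac12$. There is a word
$w$ of length $m$ such that
\[
\norm{F_u-F_v}_2\le Cm^{-1/2},\qquad\norm{K_u-K_v}_2\le Cm^{-1/16}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $v_j'\in H$ with $\norm{v_j'}_\infty\le1$, and let $q_j$ be
the probability vector $q_j(a)=p_a(1+v_j'(a))$. Start from the zero vector in
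$\R^{\cA}$. At step $j$, add $q_j$, let $w_j$ index a largest coordinate, and
subtract $1$ from that coordinate. After each step the coordinates exceed $-1$
and have sum zero. Hence all partial sums of $\varphi_{w_j}-v_j'$ have supremum
norm at most $C_1:=|\cA|/\min_ap_a$.

\emph{Step 2.} Put $r_j:=u_j-v_j$, $D_k:=\sum_{j\le k}r_j$ and
$E_k:=\sum_{j\le k}D_j$. We choose $w$ so that $D_k$ and $E_k$ are bounded. Fix
an integer $L\ge10C_1$ and work in blocks of length $2L$, extending $v$ by
zeros if necessary. Suppose that
\begin{equation}\label{inv}
\norm{D_k}_\infty\le C_1,\qquad\norm{E_k}_\infty\le2LC_1,
\end{equation}
which is true for $k=0$. Define $e,e'\in H$ by
\[
L^2e=-E_k-\tfrac{3L-1}2D_k,\qquad L(e+e')=-D_k .
\]
Both have supremum norm at most $5C_1/L\le\frac12$. Let $e_i=e$ for
$1\le i\le L$ and $e_i=e'$ for $L<i\le2L$. Then
\[
D_k+\sum_ie_i=0,\qquad E_k+2LD_k+\sum_i(2L+1-i)e_i=0 .
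\]
Choose the next $2L$ letters by applying Step 1 to $v_i'=v_{k+i}+e_i$. By the
last display, $D_{k+2L}$ is the final partial sum in Step 1, and $E_{k+2L}$ is
the sum of all $2L$ partial sums. So \eqref{inv} holds at $k+2L$. Since $L$ is
fixed, $D_k$ and $E_k$ are bounded for all $k$.

\emph{Step 3.} A binomial mass function with variance $V$ is unimodal, so its
first difference has $\ell^1$ norm at most $C(1+V)^{-1/2}$. Writing it as a
convolution of two nearly equal binomial laws shows that its second difference
has $\ell^1$ norm at most $C(1+V)^{-1}$. Summing by parts twice, we get
\begin{equation}\label{parts}
\norm{\E r_N}\le C/(1+\Var N)
\end{equation}
for every translated binomial variable $N$ with values in $[m]$. In particular
$\norm{F_u(x)-F_v(x)}\le C/(1+mx(1-x))$, which gives the first bound.

For the second, write $K_u-K_v=\E[u_J\otimes r_{J'}]+\E[r_J\otimes v_{J'}]$ for
$x\le y$. Outside a set of area $O(m^{-1/8})$, each of $x$, $y-x$ and $1-y$ is
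at least $m^{-1/8}$. The laws of $J'$ given $J$ and of $J$ given $J'$ are
translated binomial, with variances
\[
(m-1-J)\frac{(y-x)(1-y)}{(1-x)^2}\qquad\text{and}\qquad
(J'-2)\frac{x(y-x)}{y^2}.
\]
By Chebyshev's inequality, both are at least $m^{3/4}/2$, except with
probability $O(m^{-3/4})$. Thus \eqref{parts} gives $K_u-K_v=O(m^{-3/4})$
outside the exceptional set, and the second bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{Tneg}}

We use two constructions, both based on \eqref{packet}. Put $\mu:=c_0\kappa h$.

\emph{Short patterns.} Let $n^{1/3}\le m\le n^{9/20}$. Take $A=C_0\ln n$ and
any $h\in[\ln^{-2}n,\frac18]$, and choose $w$ by Lemma \ref{Lsd}. Here
$\eps\le m^{-1/2}$ and $\kappa\le n^{-1/10}$. Lemmas \ref{Lmult},
\ref{Lpacket}(i) and \ref{Lsd}, together with \eqref{known}, give
\begin{equation}\label{good}
\mu\to0,\qquad\norm{M-\kappa K_v}_2=o(\mu),\qquad
\sum_{\ell\ge3}s_\ell^2=o(\mu^2),
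\end{equation}
and
\begin{equation}\label{s1}
s_1^2\le C\eps\le C\mu^2\frac n{m^3h^2}.
\end{equation}

\emph{Long patterns.} Let $n^{9/20}<m\ll n^{2/3}$. Take $A=n^{1/200}$ and
$h=\lambda^{1/3}/\kappa$. Then $h\le n^{-1/120}$ and
$h\sqrt m=n^{2/3}/m\to\infty$. So Lemma \ref{Lpacket} applies, and $Ah\to0$.

Draw $W$ according to \eqref{round}. We have
$\eps m_0\le5\kappa h=5\lambda^{1/3}$. By Lemma \ref{Lann}, the terms
$U_{\ell,S}$ with $\ell\le2$ and $S\ne\emptyset$ have second moment
$O(\lambda)$, and
\[
\sum_{\ell\ge3}\E U_\ell^2\le\sum_{\ell\ge3}(C\lambda^{1/3})^\ell=O(\lambda).
\]
Furthermore $\E U_{1,\emptyset}^2=\norm{b_v}^2=O(\kappa\eps^2)=O(\lambda)$ by
Lemmas \ref{Lmult} and \ref{Lpacket}(i), and
$U_{2,\emptyset}=\frac12\ip{X,M_vX}$. Hence some realization $w$ of $W$
satisfies
\[
s_1^2+\norm{M-M_v}_2^2+\sum_{\ell\ge3}s_\ell^2\le C\lambda=o(\mu^2).
\]
By Lemma \ref{Lmult}, $\norm{M_v-\kappa K_v}_2\le C\kappa m^{-1/2}=o(\mu)$. So
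this word satisfies \eqref{good}, and $s_1=o(\mu)$.

\begin{proof}[Proof of Theorem \ref{Tneg}]
(i) For short patterns, the assumption $m^3\gg n\ln^2n$ lets us choose $h$ with
$h\ln n\to0$ and $m^3h^2/n\to\infty$. Then, in both constructions, $Ah\to0$ and
$s_1=o(\mu)$. Lemma \ref{Lpacket}(ii) and \eqref{good} give
$\norm{M-\mu\Pi}_2=o(\mu)$. By Lemma \ref{LG}(iii) and \eqref{good},
$\Var\hZ\sim\mu^2\to0$ and $(\hZ-1)/\mu\dto\mathcal E-1$.

(ii) It suffices to obtain the failure along a subsequence. We may thus assume
that one of the following four cases holds.

If $m$ is in the range of (i), use the patterns found there. Since $\mu\to0$,
both $(\hZ-1)/\mu$ and $(\ln\hZ)/\mu$ converge to $\mathcal E-1$. By the
convergence of types theorem, neither $Z$ nor $\ln Z$ is asymptotically normal.

If $m^3=\Theta(n\ln^2n)$, use short patterns with $h=c_1/A$. For a small enough
constant $c_1$, Lemma \ref{Lpacket}(ii) and \eqref{good} give
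$\norm{M-\mu\Pi}_2\le\mu/2$ for large $n$. By \eqref{s1}, $s_1=O(\mu)$. Hence
$s=\Theta(\mu)$ and $\opn M\ge cs$. By Lemma \ref{LG} and \eqref{good},
$(\hZ-1)/s$ has a subsequential limit that is nondegenerate and not normal.
Since $s\to0$, we conclude as in the first case.

If $m/n^{2/3}$ has a finite positive limit, Theorem \ref{Trand}(ii) provides
patterns with $\hZ\dto\cZ_T$. Again convergence of types applies.

Finally, if $m\gg n^{2/3}$, take $w=a\cdots a$, as in \cite{JS}. Then
$Z=\binom Nm$ with $N\sim\Bin(n,p_a)$. Since $Z\ge0$, asymptotic normality
would imply $Z/a_n\pto1$ for some $a_n>0$. The events $N\le np_a$ and
$N\ge np_a+\sqrt n$ have probabilities bounded away from zero. So there would
be integers $N_1,N_2\le n$ with $N_2-N_1\ge\sqrt n$ and
$\binom{N_1}m\sim\binom{N_2}m\sim a_n$. This is impossible, because
$\binom{N_2}m\ge(1+m/n)^{\sqrt n}\binom{N_1}m$.

(iii) By (ii), and passing to a subsequence, we may assume that
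$c(n\ln n)^{1/3}\le m\le n^{9/20}$. Use short patterns with $h=\frac18$. By
Lemmas \ref{Lmult}, \ref{Lpacket}(iii) and \ref{Lsd}, and by \eqref{s1},
\[
s_2^2\ge c\kappa^2/\ln n\ge c\eps\ge cs_1^2,\qquad
\sum_{\ell\ge3}s_\ell^2\le C\kappa^3=o(s_2^2).
\]
So $\limsup s_1/s<1$, while every subsequential limit of $(\hZ-1)/s$ has
variance $1$ by Lemma \ref{LG}(i). This is incompatible with \eqref{JS}.
\end{proof}

\section{Concluding Remarks}

The exponential law has an informal explanation. In a uniformly random
embedding, the index of the pattern letter matched near a given text position
fluctuates by about $\sqrt m$. This randomizes the phase of the oscillation in
\eqref{packet}, so the linear term does not detect it. The relative phase at
two points of the short window is nearly deterministic. The quadratic term is
therefore essentially the centred squared modulus of a single Fourier
coefficient of the text.

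Our results decide, for every sequence of lengths, whether all patterns are
asymptotically normal. They are less complete about other limit laws when
$n^{2/3}\ll m\ll n$. We have not shown that log-normality fails for some
pattern at each such length, and we have not determined the limit for a random
pattern there.

Amir, Corwin and Quastel \cite{ACQ} proved that $(\ln\cZ_T+T/24)/(T/2)^{1/3}$
converges to the Tracy--Widom GUE law as $T\to\infty$. By Theorem
\ref{Trand}(ii) and a diagonal argument, $\ln Z$ has Tracy--Widom fluctuations
for random patterns along some sequences with $m/n^{2/3}\to\infty$ slowly. We
conjecture that this holds throughout $n^{2/3}\ll m\ll n$, with fluctuations of
order $m/n^{2/3}$.

\end{document}
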